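\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\Lp}{$(\mathrm{L}_p)$}

\title{On discrete twisted $L^p$-dynamical systems, regularity and the $p$-approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $1<p<\infty$, $p\neq 2$, and let $G$ be a countable group acting properly on a CAT(0) cube complex, possibly of infinite dimension. We show that the constant function $1$ on $G$ is a pointwise limit of finitely supported functions in the unit ball of the dual of the full $L^p$-operator algebra of $G$. For $p=2$ this would force $G$ to be amenable. By means of an absorption principle, we deduce that $G$ is $p$-weakly amenable with constant $1$, and that every full twisted $L^p$-crossed product by $G$ injects into the reduced one. This answers two questions, for every $p\neq2$. The $p$-approximation property of An, Lee and Ruan implies neither the approximation property of Haagerup and Kraus nor exactness, and injectivity of the canonical map $F^p(G)\to F^p_\lambda(G)$ does not imply amenability.
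\end{abstract}

\section{Introduction}

In \cite{BC}, B\'edos and Conti used a version of Fell's absorption principle to prove that certain discrete twisted $C^*$-dynamical systems are regular, meaning that the full crossed product injects into the reduced one. They multiply a covariant representation by an auxiliary representation and then compress the product. The coefficients of the auxiliary representation thereby become multipliers, which may be used to sum Fourier series in the \emph{full} crossed product. For the trivial system, suitable coefficients exist only when the group is amenable. We will carry this method over to $L^p$-spaces, where the outcome is quite different, and use it to answer two questions.

The first question concerns approximation properties. For $1<p<\infty$, An, Lee and Ruan \cite{ALR} introduced \emph{$p$-weak amenability} and the weaker \emph{$p$-approximation property} ($p$-AP). When $p=2$ these are weak amenability \cite{CH} and the approximation property (AP) \cite{HK}, and each classical property implies its $p$-version for all $p$. Vergara \cite{Ve} proved that simple Lie groups of higher rank with finite center, and their lattices, fail the $p$-AP for every $p$. He also showed that the $p$-AP forces every $p$-convolver to be a $p$-pseudomeasure, extending results in \cite{Co, DS}. These works leave open whether the $p$-versions differ from the classical properties at all. As far as we know, no group has been shown to distinguish them; see \cite{Ch} for recent work on $p$-approximation properties and property A.

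The second question concerns the canonical map $\Lambda$ from the full $L^p$-operator algebra $F^p(G)$ to the reduced one, $F^p_\lambda(G)$. Its behaviour is among the problems raised by Phillips in \cite[Section 8]{Ph}. Gardella and Thiel \cite{GT} proved that $\Lambda$ is an isomorphism if and only if $G$ is amenable. For $p=2$ this is Hulanicki's theorem, and injectivity alone is then enough. For $p\neq 2$ the range of $\Lambda$ is a priori only dense, and one is left with the question whether injectivity still characterizes amenability.

We show that, for every $p\neq2$, there is a finitely generated group which is $p$-weakly amenable with constant $1$ but is not exact, and therefore does not have the AP. We also show that $\Lambda$ is injective for all free groups. Both facts come from a single result (Theorem \ref{main}). It says that, when $p\neq2$, every group acting properly on a CAT(0) cube complex has finitely supported functions tending to $1$ in the unit ball of $F^p(G)^*$.

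The reason is the following. If $\psi$ is conditionally negative definite, then $e^{-\zeta\psi}$ is a normalized coefficient of an isometric representation on an $L^p$-space for all $\zeta$ in a sector. This sector has interior points exactly when $p\neq2$. For large $\zeta$, the function $e^{-\zeta\psi}$ is a norm limit of finitely supported functions, provided that $\psi$ is, say, proper and integer-valued. By analytic continuation, the same is then true for small $\zeta$.

Several ingredients are borrowed. The multipliers $e^{-t\psi}$ go back to Haagerup \cite{Ha}, and holomorphic families of representations of free groups to Pytlik and Szwarc \cite{PS}. We use the nonsingular Gaussian actions of Arano, Isono and Marrakchi \cite{AIM}, which Marrakchi and de la Salle \cite{MS} have applied to actions on $L^p$-spaces. The constant defining our sector is familiar from the theory of the Ornstein--Uhlenbeck semigroup \cite{Ep}. The non-exact groups we need are due to Osajda \cite{Os}. Our contribution is the continuation argument and its consequences. The property we obtain implies the Haagerup property (Proposition \ref{haag}), but we do not know whether it holds for all groups with the Haagerup property.

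Section 2 introduces twisted $L^p$-crossed products, and Section 3 adapts the absorption principle to them. The main result is proved in Section 4. Section 5 deals with regularity, and Section 6 with approximation properties and examples.

\medskip
We fix some conventions. The letter $G$ denotes a countable discrete group with identity $e$, and $1<p,q<\infty$ are conjugate exponents. An $L^p$-space is a complex space $L^p(\mu)$, for an arbitrary measure $\mu$. If $E=L^p(\mu)$ and $F$ are $L^p$-spaces, then so is $E\otimes_pF=L^p(\mu;F)$, and $\|S\otimes T\|=\|S\|\,\|T\|$ for bounded operators $S$ on $E$ and $T$ on $F$. An \emph{isometric representation} of $G$ is a homomorphism into the group of invertible isometries of an $L^p$-space. The left regular representation on $\ell^p(G)$ is denoted by $\lambda_p$.

A function $\psi$ on $G$ is \emph{conditionally negative definite} if $\psi(g)=\|b(g)\|^2$, where $b$ is a cocycle for an orthogonal representation $o$ of $G$ on a real Hilbert space, that is, $b(gh)=b(g)+o(g)b(h)$. It is \emph{proper} if its sublevel sets are finite. The \emph{Haagerup property} is the existence of a proper conditionally negative definite function. Proper actions on metric spaces are understood to be metrically proper.

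\section{Twisted $L^p$-crossed products by discrete groups}

We follow \cite{Ph}, and include a cocycle as in \cite{BC}. Let $A$ be a unital Banach algebra having a unital isometric representation on some $L^p$-space. A \emph{twisted $L^p$-dynamical system} $\Sigma=(A,G,\alpha,\sigma)$ consists of isometric automorphisms $\alpha_g$ of $A$ and invertible elements $\sigma(g,h)\in A$, with $\|\sigma(g,h)^{\pm1}\|=1$, such that
\begin{align*}
\alpha_g\circ\alpha_h&={\rm Ad}(\sigma(g,h))\circ\alpha_{gh}\,,\\
\sigma(g,h)\,\sigma(gh,k)&=\alpha_g(\sigma(h,k))\,\sigma(g,hk)\,,\\
\sigma(g,e)&=\sigma(e,g)=1\,.
\end{align*}
We write $C_c(\Sigma)$ for the algebra of finitely supported functions from $G$ to $A$, with the product determined by $(a\delta_g)(b\delta_h)=a\,\alpha_g(b)\,\sigma(g,h)\,\delta_{gh}$.

By a representation of $A$ we mean a unital contractive homomorphism $\pi$ from $A$ into the bounded operators on an $L^p$-space $E$. A \emph{covariant representation} $(\pi,u)$ of $\Sigma$ consists of such a $\pi$ and invertible isometries $u(g)$ of $E$ satisfying
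$$u(g)u(h)=\pi(\sigma(g,h))\,u(gh)\,,\qquad u(g)\,\pi(a)\,u(g)^{-1}=\pi(\alpha_g(a))\,.$$
Its integrated form is $(\pi\times u)(f)=\sum_g\pi(f(g))u(g)$, for $f\in C_c(\Sigma)$. Each representation $\pi$ of $A$ on $E$ induces a \emph{regular} covariant representation $(\tilde\pi,\tilde\lambda_\pi)$ on $\ell^p(G,E)$, given by
\begin{align*}
(\tilde\pi(a)x)(h)&=\pi(\alpha_h^{-1}(a))\,x(h)\,,\\
(\tilde\lambda_\pi(g)x)(h)&=\pi\big(\alpha_h^{-1}(\sigma(g,g^{-1}h))\big)\,x(g^{-1}h)\,.
\end{align*}

Let $\|f\|_*$ be the supremum of $\|(\pi\times u)(f)\|$ over all covariant representations, and let $\|f\|_r$ be the supremum over the regular ones. If $x$ is supported at $e$, then $(\tilde\pi\times\tilde\lambda_\pi)(f)x$ takes the value $\pi(\alpha_g^{-1}(f(g)))\,x(e)$ at $g$. Choosing $\pi$ isometric, we get
\begin{equation}\label{norms}
\|f(g)\|\leq\|f\|_r\leq\|f\|_*\leq\sum_{h\in G}\|f(h)\|\,.
\end{equation}
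The completions of $C_c(\Sigma)$ in $\|\cdot\|_*$ and $\|\cdot\|_r$ are the \emph{full} and \emph{reduced} crossed products $F^p(\Sigma)$ and $F^p_r(\Sigma)$. The identity on $C_c(\Sigma)$ extends to a contractive homomorphism
$$\Lambda:F^p(\Sigma)\to F^p_r(\Sigma)$$
with dense range. By (\ref{norms}), the map $f\mapsto f(g)$ extends continuously to both completions. We denote the extension by $x\mapsto\widehat x(g)$ and call $\widehat x(g)$ the \emph{Fourier coefficient} of $x$ at $g$. Note that $x$ and $\Lambda(x)$ have the same Fourier coefficients.

When $A=\C$ and $\sigma=1$, we write $C_c(G)$, $F^p(G)$ and $F^p_\lambda(G)$ for these algebras. In this case $\|f\|_r=\|\lambda_p(f)\|$. An element of $F^p_\lambda(G)$ is a convolution operator, so $\Lambda(x)=0$ if and only if $\widehat x=0$.

\section{On Fell's absorption principle and multipliers}

Let $\Co_p(G)$ be the set of functions
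$$\varphi(g)=\langle v(g)\xi,\eta\rangle\,,$$
where $v$ is an isometric representation of $G$ on an $L^p$-space $F$, and $\xi\in F$, $\eta\in F^*$ have norm at most one. We identify the dual of $F^p(G)$ with a space $B_p(G)$ of functions on $G$, through the pairing $\langle f,\varphi\rangle=\sum_gf(g)\varphi(g)$. (Runde \cite{Ru} uses similar notation for a larger space, allowing subquotients of $L^p$-spaces.)

\begin{lemma}\label{ball}
The closed unit ball of $B_p(G)$ is the closure of $\Co_p(G)$ under pointwise convergence. Moreover, $B_p(G)$ is a Banach algebra under pointwise multiplication, $\|\varphi\|_\infty\leq\|\varphi\|_{B_p}$, and $\|\delta_g\|_{B_p}=1$ for every $g\in G$.
\end{lemma}

\begin{proof}
The set $\Co_p(G)$ is absolutely convex. Indeed, scalars of modulus at most one may be absorbed in $\xi$, and a convex combination $\sum_jt_j\langle v_j(\cdot)\xi_j,\eta_j\rangle$ is the coefficient of the $\ell^p$-sum of the $v_j$ at the vectors $(t_j^{1/p}\xi_j)_j$ and $(t_j^{1/q}\eta_j)_j$. Since $\|f\|_*=\sup\{|\langle f,\varphi\rangle|:\varphi\in\Co_p(G)\}$, the first assertion follows from the bipolar theorem.

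Tensor products of representations show that $\Co_p(G)$ is closed under products, and hence so is its closure. Finally, the elements of $\Co_p(G)$ are bounded by one, and $\delta_g$ is a normalized coefficient of $\lambda_p$.
\end{proof}

Let $(\pi,u)$ be a covariant representation of $\Sigma$ on $E$, and let $v$ be an isometric representation of $G$ on $F$. Then $(\pi\otimes1,u\otimes v)$ is a covariant representation on $E\otimes_pF$. This is the $L^p$-version of the product introduced in \cite[Section 4]{BC}, for equivariant representations coming from the group alone. Regular representations absorb this product.

\begin{proposition}\label{fell}
For every representation $\pi$ of $A$ on $E$, the covariant representation $(\tilde\pi\otimes1,\tilde\lambda_\pi\otimes v)$ is isometrically equivalent to the regular representation induced by $\pi\otimes1$.
\end{proposition}

\begin{proof}
Both act on $\ell^p(G,E\otimes_pF)$. Define an invertible isometry $W$ of this space by $(Wx)(h)=(1\otimes v(h))x(h)$. It commutes with $\tilde\pi(a)\otimes1=\widetilde{\pi\otimes1}(a)$ for every $a\in A$. As $v(h)v(g^{-1}h)^{-1}=v(g)$, we also have
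$$\big(W\tilde\lambda_{\pi\otimes1}(g)W^{-1}x\big)(h)=\big(\pi(\alpha_h^{-1}(\sigma(g,g^{-1}h)))\otimes v(g)\big)\,x(g^{-1}h)\,.$$
The right-hand side is $((\tilde\lambda_\pi(g)\otimes v(g))x)(h)$.
\end{proof}

\begin{proposition}\label{mult}
Let $\varphi$ belong to the closed unit ball of $B_p(G)$.
\begin{itemize}
\item[(i)] Pointwise multiplication by $\varphi$ on $C_c(\Sigma)$ extends to a contraction $M_\varphi$ on $F^p(\Sigma)$, and also on $F^p_r(\Sigma)$.
\item[(ii)] Let $E$ be an $L^p$-space and $T$ a bounded operator on $\ell^p(G,E)$, with matrix $(T_{g,h})$. Then $(\varphi(gh^{-1})T_{g,h})$ is the matrix of an operator $S_\varphi(T)$ of norm at most $\|T\|$.
\end{itemize}
\end{proposition}

\begin{proof}
The required inequalities pass to pointwise limits of $\varphi$. In (i) this follows from (\ref{norms}). In (ii) it holds because the norm of a matrix is the supremum of the norms of its finite corners. By Lemma \ref{ball}, we may therefore assume that $\varphi=\langle v(\cdot)\xi,\eta\rangle\in\Co_p(G)$, where $v$ acts on $F$.

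(i) Let $(\pi,u)$ be a covariant representation on $E$. Define contractions $V:E\to E\otimes_pF$ and $R:E\otimes_pF\to E$ by $Vx=x\otimes\xi$ and $R(x\otimes y)=\langle y,\eta\rangle x$. For $f\in C_c(\Sigma)$ we have
$$(\pi\times u)(\varphi f)=R\,\big((\pi\otimes1)\times(u\otimes v)\big)(f)\,V\,.$$
Hence $\|\varphi f\|_*\leq\|f\|_*$. If $(\pi,u)$ is regular, Proposition \ref{fell} shows that the middle factor has norm at most $\|f\|_r$. Hence $\|\varphi f\|_r\leq\|f\|_r$.

(ii) Now define contractions between $\ell^p(G,E)$ and $\ell^p(G,E\otimes_pF)$ by
$$(Vx)(h)=x(h)\otimes v(h^{-1})\xi\,,\qquad(Ry)(g)=\big(1\otimes(\eta\circ v(g))\big)\,y(g)\,.$$
The $(g,h)$-entry of $R(T\otimes1)V$ is $\varphi(gh^{-1})T_{g,h}$.
\end{proof}

\section{Holomorphic families of coefficients}

For $\kappa>0$, let $\mathcal S_\kappa$ be the open sector $\{\zeta\in\C:|{\rm Im}\,\zeta|<\kappa\,{\rm Re}\,\zeta\}$. We set
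$$\kappa_p=\frac{\sqrt{pq}}2\,\Big|\frac1p-\frac1q\Big|=\frac{|p-2|}{2\sqrt{p-1}}\,.$$

\begin{proposition}\label{sector}
Assume that $p\neq2$, and let $\psi$ be a conditionally negative definite function on $G$. Then $e^{-\zeta\psi}\in\Co_p(G)$ for every $\zeta\in\mathcal S_{\kappa_p}$.
\end{proposition}

\begin{proof}
Write $\psi(g)=\|b(g)\|^2$, where $b$ is a cocycle for an orthogonal representation $o$ on a separable real Hilbert space $H$. Let $(\gamma(k))_{k\in H}$ be a centered Gaussian process with covariance $\langle k,k'\rangle$, generating the $\sigma$-algebra of a probability space $(\Omega,\mu)$.

Fix real numbers $s,t$. By the Cameron--Martin theorem (see \cite[Chapter 14]{Ja}), for each $g\in G$ there is a unique automorphism $\theta_g$ of $L^0(\Omega,\mu)$, induced by a nonsingular transformation, such that
$$\theta_g(\gamma(k))=\gamma(o(g)k)-t\,\langle o(g)k,b(g)\rangle\,,\qquad k\in H\,.$$
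Moreover, setting $c_g=\gamma(b(g))-\frac t2\,\psi(g)$, we have
\begin{equation}\label{CM}
\int e^{tc_g}\,\theta_g(X)\,d\mu=\int X\,d\mu\qquad\text{for all measurable }X\geq0\,.
\end{equation}
The cocycle identity for $b$ shows that $\theta_g\theta_h$ and $\theta_{gh}$ agree on each $\gamma(k)$, so they are equal. Since $\psi(gh)=\psi(g)+\psi(h)+2\langle o(g)b(h),b(g)\rangle$, we also get
\begin{align*}
c_g+\theta_g(c_h)&=\gamma\big(b(g)+o(g)b(h)\big)-t\,\langle o(g)b(h),b(g)\rangle-\tfrac t2\big(\psi(g)+\psi(h)\big)\\
&=c_{gh}\,.
\end{align*}
Put $w=t/p+is$ and
$$v(g)X=e^{wc_g}\,\theta_g(X)\,,\qquad X\in L^p(\Omega,\mu)\,.$$
The two identities just obtained give $v(g)v(h)=v(gh)$, and $v(e)$ is the identity. As $|e^{wc_g}|^p=e^{tc_g}$, equation (\ref{CM}) shows that $v(g)$ is an isometry.

The constant function $1$ is a unit vector in both $L^p$ and $L^q$, and
$$\langle v(g)1,1\rangle=\int e^{wc_g}\,d\mu=\exp\Big(\frac{w^2-wt}2\,\psi(g)\Big)=e^{-\zeta\psi(g)}\,,$$
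where
$$\zeta=\frac12\Big(\frac tp+is\Big)\Big(\frac tq-is\Big)=\frac12\Big(\frac{t^2}{pq}+s^2\Big)+\frac{ist}2\Big(\frac1q-\frac1p\Big)\,.$$
Taking $t=\rho\sqrt{pq}\,\cos\vartheta$ and $s=\rho\sin\vartheta$ gives $\zeta=\frac{\rho^2}2(1\pm i\kappa_p\sin2\vartheta)$, where the sign depends only on $p$. Every point of $\mathcal S_{\kappa_p}$ has this form.
\end{proof}

We will apply this to functions of the following kind.

\begin{definition}
We call $\psi$ \emph{tame} if $\psi=\psi_1+\psi_2$, where $\psi_1$ and $\psi_2$ are conditionally negative definite, $\psi_1$ is integer-valued, and there is some $\tau>0$ such that
$$\sum_{g\,:\,\psi_1(g)=k}e^{-\tau\psi_2(g)}<\infty\qquad\text{for every integer }k\geq0\,.$$
\end{definition}

\begin{example}\label{tame}
i) A proper integer-valued conditionally negative definite function is tame, as one sees by taking $\psi_2=0$. No assumption on its growth is needed.

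If $G$ acts properly on a space with walls, then the number of walls separating a base point from its translate by $g$ is such a function. Indeed, the difference of the indicator functions of the sets of half-spaces containing these two points is a cocycle, and its squared norm is twice that number. In particular, this covers all groups acting properly on a CAT(0) cube complex, of any dimension.

\smallskip
ii) A conditionally negative definite function $\psi$ with $e^{-\tau\psi}\in\ell^1(G)$ for some $\tau>0$ is tame, as one sees by taking $\psi_1=0$. This covers discrete groups of isometries of finite products of real and complex hyperbolic spaces. The distance on each factor is conditionally negative definite \cite{FH}, and orbits grow at most exponentially.
\end{example}

The next lemma is the central step. We state it for a general algebra, as it will be used twice.

\begin{lemma}\label{cont}
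Let $\B$ be a Banach algebra of functions on $G$, under pointwise multiplication, such that:
\begin{itemize}
\item[(a)] $\|\varphi\|_\infty\leq\|\varphi\|$ for all $\varphi\in\B$, and each $\delta_g$ lies in the closed unit ball of $\B$;
\item[(b)] this ball is closed under pointwise convergence;
\item[(c)] for some $\kappa>0$, it contains $e^{-\zeta\psi}$ whenever $\psi$ is conditionally negative definite and $\zeta\in\mathcal S_\kappa$.
\end{itemize}
If $\psi$ is tame, then $e^{-t\psi}$ lies in the norm closure of $C_c(G)$ in $\B$ for every $t>0$. Consequently, the closed unit ball of $\B$ contains a sequence of finitely supported functions converging pointwise to $1$.
\end{lemma}

\begin{proof}
Let $J$ be the norm closure of $C_c(G)$ in $\B$. By (a), it contains $\ell^1(G)$. We will use the following consequence of (b), obtained by considering Riemann sums. If $\vartheta\mapsto\varphi_\vartheta$ is a pointwise continuous map from $[-\pi,\pi]$ to the unit ball of $\B$, then
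\begin{equation}\label{av}
\Big\|\frac1{2\pi}\int_{-\pi}^\pi e^{ik\vartheta}\varphi_\vartheta\,d\vartheta\Big\|\leq1\,,\qquad k\in\Z\,,
\end{equation}
the integral being taken pointwise.

We first check that $\Phi(\zeta)=e^{-\zeta\psi}$ defines a holomorphic map from $\mathcal S_\kappa$ to $\B$. Consider a closed disc in $\mathcal S_\kappa$ with center $\zeta_0$ and radius $r$, and let $a_n=(-\psi)^ne^{-\zeta_0\psi}/n!$ be the $n$-th pointwise Taylor coefficient. Cauchy's formula, (c) and (\ref{av}) give $\|a_n\|\leq r^{-n}$. So $\sum_n(\zeta-\zeta_0)^na_n$ converges in $\B$ on the open disc, and its sum is $\Phi(\zeta)$ by (a).

Next, we show that $\Phi(t)\in J$ when $t$ is large. Let $\psi_1,\psi_2$ and $\tau$ be as in the definition of tameness, and let $\chi_k$ be the indicator function of $\{g:\psi_1(g)=k\}$. Choose $\tau_1>\pi/\kappa$. Then $\tau_1+i\vartheta\in\mathcal S_\kappa$ whenever $|\vartheta|\leq\pi$. Since $\psi_1$ is integer-valued,
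$$\chi_k=\frac{e^{k\tau_1}}{2\pi}\int_{-\pi}^\pi e^{ik\vartheta}\,e^{-(\tau_1+i\vartheta)\psi_1}\,d\vartheta\,,$$
and (\ref{av}) yields $\|\chi_k\|\leq e^{k\tau_1}$.

Let $t>\max(\tau,\tau_1)$. The function $\chi_ke^{-t\psi_2}$ is summable, so it belongs to $J$. By (c), its norm is at most $e^{k\tau_1}$. Therefore the series
$$\Phi(t)=\sum_{k\geq0}e^{-tk}\,\chi_k\,e^{-t\psi_2}$$
converges in norm, and $\Phi(t)\in J$.

Now let $\omega$ be a bounded linear functional on $\B$ that vanishes on $J$. Then $\omega\circ\Phi$ is holomorphic on the connected open set $\mathcal S_\kappa$ and vanishes on a half-line, so it vanishes identically. By the Hahn--Banach theorem, $\Phi(\zeta)\in J$ for every $\zeta\in\mathcal S_\kappa$.

Finally, choose $f_n\in C_c(G)$ with $\|f_n-e^{-\psi/n}\|\leq1/n$. The functions $(1+1/n)^{-1}f_n$ lie in the unit ball and converge pointwise to $1$.
\end{proof}

\begin{definition}
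We say that $G$ has \emph{property} \Lp\ if the closed unit ball of $B_p(G)$ contains a sequence of finitely supported functions converging pointwise to $1$.
\end{definition}

Amenable groups have property \Lp\ for every $p$. Indeed, for a finite nonempty set $K\subseteq G$, the function $g\mapsto|K\cap gK|/|K|$ is a normalized coefficient of $\lambda_p$, and one may let $K$ run through a F{\o}lner sequence. For $p=2$, the property is a classical characterization of amenability. We can now prove our main result.

\begin{theorem}\label{main}
Assume that $G$ has a tame conditionally negative definite function, as is the case if $G$ acts properly on a CAT(0) cube complex. Then $G$ has property \Lp\ for every $p\neq2$.
\end{theorem}

\begin{proof}
By Lemma \ref{ball} and Proposition \ref{sector}, the algebra $\B=B_p(G)$ satisfies the assumptions of Lemma \ref{cont}, with $\kappa=\kappa_p$.
\end{proof}

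Some assumption of this kind is necessary.

\begin{proposition}\label{haag}
If $G$ has property \Lp, then it has the Haagerup property.
\end{proposition}

\begin{proof}
Passing to contragredient representations, we see that $\varphi\mapsto\varphi(\,\cdot^{-1})$ maps $\Co_p(G)$ onto $\Co_q(G)$. So we may assume that $p\leq2$. Then $\|x-y\|^p$ is a conditionally negative definite kernel on any $L^p$-space, by Schoenberg's theorem.

Let $\varphi$ lie in the unit ball of $B_p(G)$, and write it as a pointwise limit of a net of functions $\langle v_j(\cdot)\xi_j,\eta_j\rangle$ in $\Co_p(G)$. After passing to a subnet, the limit
$$\rho(g)=\lim_j\|v_j(g)\xi_j-\xi_j\|^p$$
exists for all $g$. The function $\rho$ is conditionally negative definite, and $\rho(g)\geq|\varphi(g)-\varphi(e)|^p$. Moreover, $\liminf_j\|v_j(g)\xi_j+\xi_j\|\geq|\varphi(g)+\varphi(e)|$. By uniform convexity, $\rho(g)$ is therefore small whenever $\varphi(g)$ and $\varphi(e)$ are close to $1$, with an estimate depending only on $p$.

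Let $(K_n)$ be an increasing sequence of finite sets with union $G$. Using property \Lp, we obtain conditionally negative definite functions $\rho_n$ such that $\rho_n\leq2^{-n}$ on $K_n$ and $\rho_n\geq2^{-p}$ outside a finite set. Then $\sum_n\rho_n$ is finite everywhere, conditionally negative definite and proper.
\end{proof}

\section{Regularity}

In analogy with \cite{BC}, we call $\Sigma$ \emph{regular} if $\Lambda:F^p(\Sigma)\to F^p_r(\Sigma)$ is injective. We call $G$ \emph{$p$-regular} if $\Lambda:F^p(G)\to F^p_\lambda(G)$ is injective.

\begin{theorem}\label{reg}
Assume that $G$ has property \Lp, witnessed by $(\varphi_n)$, and let $\Sigma$ be any twisted $L^p$-dynamical system over $G$. Then
\begin{equation}\label{fejer}
x=\lim_n\sum_{g\in G}\varphi_n(g)\,\widehat x(g)\,\delta_g
\end{equation}
in norm, for every $x$ in $F^p(\Sigma)$ or in $F^p_r(\Sigma)$. In particular, $\Sigma$ is regular.
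\end{theorem}

\begin{proof}
The finite sum in (\ref{fejer}) equals $M_{\varphi_n}x$, since both expressions are continuous in $x$ and they agree on $C_c(\Sigma)$. By (\ref{norms}), $M_{\varphi_n}x\to x$ when $x\in C_c(\Sigma)$. The maps $M_{\varphi_n}$ are contractions by Proposition \ref{mult}, so this holds for all $x$. If $\Lambda(x)=0$, then $\widehat x=0$, and (\ref{fejer}) gives $x=0$.
\end{proof}

\begin{remark}
The sum in (\ref{fejer}) defines a bounded map $\Psi_n:F^p_r(\Sigma)\to F^p(\Sigma)$, the analogue of an rf-multiplier in \cite[Section 5]{BC}. There, such maps are required to be uniformly bounded, and this would force $\Lambda$ to be an isomorphism. Here we only know that the compositions $\Psi_n\circ\Lambda$ are uniformly bounded. This is why we can reach non-amenable groups.
\end{remark}

To pass between a group and its subgroups we need the following observation.

\begin{lemma}\label{res}
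If $H$ is a subgroup of $G$, then restriction of functions extends to a contraction $E_H:F^p(G)\to F^p(H)$.
\end{lemma}

\begin{proof}
Let $\langle w(\cdot)\xi,\eta\rangle\in\Co_p(H)$, with $w$ acting on $F$. The induced representation $v$ acts by left translation on the functions $x:G\to F$ that satisfy $x(gh)=w(h)^{-1}x(g)$ for $h\in H$ and are $p$-summable over $G/H$. These functions form an $L^p$-space.

Let $x$ be supported on $H$, with $x(e)=\xi$. Then $\langle(v(g)x)(e),\eta\rangle$ equals $\langle w(g)\xi,\eta\rangle$ if $g\in H$, and is zero otherwise. Thus extension by zero maps $\Co_p(H)$ into $\Co_p(G)$, and the claim follows by duality.
\end{proof}

We can now answer the second question from the introduction.

\begin{corollary}\label{hul}
Let $p\neq2$, and let $H$ be a non-amenable countable group with a tame conditionally negative definite function, for instance the free group $\F_2$. Then $\Lambda:F^p(H)\to F^p_\lambda(H)$ is injective but not surjective. Moreover, $\Lambda:F^p(G)\to F^p_\lambda(G)$ fails to be surjective for every group $G$ containing $H$.
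\end{corollary}

\begin{proof}
Injectivity follows from Theorems \ref{main} and \ref{reg}. Suppose that $\Lambda$ is also surjective for $H$. By the open mapping theorem, there is a constant $C$ such that $|\sum_hf(h)|\leq C\|\lambda_p(f)\|$ for all $f\in C_c(H)$. Applying this to convolution powers, we get $\|\lambda_p(f)\|=1$ for every finitely supported probability measure $f$. The Riesz--Thorin theorem then gives $\|\lambda_2(f)\|=1$, so $H$ is amenable by Kesten's criterion. This is a contradiction.

Now let $y\in F^p_\lambda(H)$, regarded as an element of $F^p_\lambda(G)$. If $y=\Lambda(x)$ for some $x\in F^p(G)$, then $\Lambda(E_Hx)$ and $y$ have the same Fourier coefficients, so they are equal. Hence surjectivity for $G$ would imply surjectivity for $H$.
\end{proof}

The class of $p$-regular groups is larger still, because of the following permanence result.

\begin{proposition}\label{ext}
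Let $N$ be a normal subgroup of $G$. If $N$ and $G/N$ are $p$-regular, then so is $G$.
\end{proposition}

\begin{proof}
Summation over cosets extends to a contraction $Q:F^p(G)\to F^p(G/N)$. Let $\varepsilon_N$ and $\varepsilon_{G/N}$ denote the trivial characters of $F^p(N)$ and $F^p(G/N)$. For $z\in F^p(G)$ and $g\in G$ we have
$$\widehat{Qz}(gN)=\varepsilon_N\big(E_N(\delta_{g^{-1}}z)\big)\,,$$
since both sides are continuous in $z$ and they agree on $C_c(G)$.

Assume that $x\in F^p(G)$ and $\widehat x=0$. Let $\varphi$ lie in the unit ball of $B_p(G)$, and put $z=M_\varphi x$. Then $\widehat z=0$, so each $E_N(\delta_{g^{-1}}z)$ has vanishing Fourier coefficients. These elements are zero, as $N$ is $p$-regular. It follows that $\widehat{Qz}=0$, and so $Qz=0$, as $G/N$ is $p$-regular. Hence $\langle x,\varphi\rangle=\varepsilon_{G/N}(Qz)=0$. Since $\varphi$ was arbitrary, $x=0$.
\end{proof}

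\begin{remark}
For $p\neq2$, it follows that poly-free groups are $p$-regular. So is $\Z^2\rtimes SL_2(\Z)$, although it does not have the Haagerup property.

On the other hand, an infinite group with property (T) is never $p$-regular. By \cite{BFGM, DN}, its full $L^p$-operator algebra contains a Kazhdan projection. This element is sent to $1$ by the trivial representation and to $0$ by $\lambda_p$.
\end{remark}

\section{Approximation properties}

Let $PM_p(G)$ be the weak$^*$ closure of $\lambda_p(C_c(G))$ in the bounded operators on $\ell^p(G)$, and let $CV_p(G)$ be the commutant of the right translations. The Fig\`a-Talamanca--Herz algebra $A_p(G)$ is the predual of $PM_p(G)$, and contains $C_c(G)$ as a dense subalgebra.

Each $\varphi\in A_p(G)$ acts on $PM_p(G)$ by the weak$^*$ continuous map sending $\lambda_p(g)$ to $\varphi(g)\lambda_p(g)$. The \emph{$p$-completely bounded norm} of this map is the supremum of the norms of its amplifications to $M_m(PM_p(G))$, acting on $\ell^p(G,\ell^p_m)$. The group is \emph{$p$-weakly amenable with constant $1$} if some net in $A_p(G)$ converges pointwise to $1$ while these norms stay at most $1$. This implies the $p$-AP; see \cite{ALR, Da, Ve}.

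The \emph{$\ell^p$ uniform Roe algebra} of $G$ is the norm closure of the finite sums $\sum_gm_g\lambda_p(g)$, where the $m_g\in\ell^\infty(G)$ act by multiplication. An element of this algebra is a \emph{ghost} if its matrix belongs to $c_0(G\times G)$.

\begin{theorem}\label{app}
Assume that $G$ has property \Lp. Then:
\begin{itemize}
\item[(i)] $G$ is $p$-weakly amenable with constant $1$;
\item[(ii)] $A_p(G)$ has an approximate identity whose elements are contractive multipliers;
\item[(iii)] $CV_p(G)=PM_p(G)$;
\item[(iv)] every ghost in the $\ell^p$ uniform Roe algebra of $G$ is compact.
\end{itemize}
\end{theorem}

\begin{proof}
Let $(\varphi_n)$ witness property \Lp. If $T\in CV_p(G)$, then $T_{g,h}=T_{gh^{-1},e}$, so
\begin{equation}\label{cv}
S_{\varphi_n}(T)=\sum_{g\in G}\varphi_n(g)\,T_{g,e}\,\lambda_p(g)\,.
\end{equation}
Thus $S_{\varphi_n}$ restricts to the action of $\varphi_n$ on $PM_p(G)$. Proposition \ref{mult}\,(ii), applied with $E=\ell^p_m$, now gives (i).

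By duality, multiplication by $\varphi_n$ is a contraction on $A_p(G)$. As $\varphi_nu\to u$ for every $u$ in the dense subspace $C_c(G)$, we get (ii).

The operators in (\ref{cv}) have norm at most $\|T\|$ and converge to $T$ entrywise. They therefore converge to $T$ in the weak$^*$ topology, which proves (iii).

Finally, $S_{\varphi_n}(T)\to T$ in norm when $T$ is a finite sum $\sum_gm_g\lambda_p(g)$. Since the maps $S_{\varphi_n}$ are contractions, this holds for every $T$ in the $\ell^p$ uniform Roe algebra. If $T$ is a ghost, then $S_{\varphi_n}(T)$ is a finite sum of this form with all $m_g\in c_0(G)$. It is therefore compact, and (iv) follows.
\end{proof}

Lemma \ref{cont} also applies to the noncommutative $L^p$-spaces of the group von Neumann algebra $VN(G)$. Their approximation properties were studied by Junge and Ruan \cite{JR} for groups with the AP.

\begin{proposition}\label{nc}
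If $G$ has a tame conditionally negative definite function, then $L^p(VN(G))$ has the completely contractive approximation property for every $1<p<\infty$.
\end{proposition}

\begin{proof}
Let $\B$ be the algebra of completely bounded Fourier multipliers of $L^p(VN(G))$. The norm of $\B$ is the supremum of the norms of the amplifications to $L^p(M_m\otimes VN(G))$ \cite{Pi}, and it can be tested on matrices over the group algebra. This gives condition (b) of Lemma \ref{cont}, and (a) is clear.

To check (c), let $\psi$ be conditionally negative definite, $\rho>0$ and $|\vartheta|<\pi/2$. Consider the multipliers
$$\exp(-\rho\,e^{i\vartheta w}\,\psi)\,,\qquad0\leq{\rm Re}\,w\leq1\,.$$
When ${\rm Re}\,w=0$, they are unital, trace-preserving and completely positive, hence completely contractive on $L^1$ and on $L^\infty$. When ${\rm Re}\,w=1$, they are bounded by one, hence completely contractive on $L^2$. Stein's interpolation argument \cite[Chapter III]{St} shows that the multiplier at $w=1-|1-2/p|$ is completely contractive on $L^p$. As this value of $w$ is positive, (c) holds.

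Lemma \ref{cont} now provides completely contractive Fourier multipliers of finite rank. They converge to the identity on the group algebra, and hence on all of $L^p(VN(G))$.
\end{proof}

Our last two examples answer the first question from the introduction.

\begin{example}\label{osajda}
Osajda \cite[Theorem 2]{Os} constructed a finitely generated group $G$ that acts properly on a CAT(0) cube complex and does not have property A. This group is not exact \cite{Oz1}, so it does not have the AP \cite{HK}. Theorems \ref{main} and \ref{app} show that, nevertheless,
\begin{center}
\emph{$G$ is $p$-weakly amenable with constant $1$, and has the $p$-AP, for every $p\neq2$.}
\end{center}
Hence, for each $p\neq 2$, the $p$-AP is strictly weaker than the AP, and neither the $p$-AP nor $p$-weak amenability implies exactness. Proposition \ref{nc} shows in addition that the AP does not follow from the completely contractive approximation property of all the spaces $L^p(VN(G))$, $1<p<\infty$.

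The same group shows that certain characterizations of property A are special to Hilbert space. For $p=2$, property A is equivalent to the compactness of all ghosts \cite{RW}. It is also equivalent to the injectivity of the map from the maximal Roe algebra to the reduced one \cite{FLZ}. For $p\neq2$, all ghosts in the $\ell^p$ uniform Roe algebra of $G$ are compact, and the system given by the translation action on $\ell^\infty(G)$ is regular, by Theorem \ref{reg}.
\end{example}

\begin{example}
The wreath product $(\Z/2\Z)\wr\F_2$ acts properly on a space with walls \cite{CSV}, and it is not weakly amenable \cite{Oz2}. It has the AP, being an extension of a free group by an abelian group \cite{HK}. Since it is $p$-weakly amenable with constant $1$ for every $p\neq2$, we see that $p$-weak amenability differs from weak amenability even among groups with the AP.

Thompson's groups $F$, $T$ and $V$ act properly on CAT(0) cube complexes of infinite dimension \cite{Fa}. All the conclusions of Theorems \ref{reg} and \ref{app} therefore hold for them when $p\neq2$. In particular, they satisfy $CV_p(G)=PM_p(G)$ for every $1<p<\infty$, the case $p=2$ being von Neumann's commutation theorem.
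\end{example}

\begin{thebibliography}{BFGM}

\bibitem[ALR]{ALR} G. An, J.-J. Lee, Z.-J. Ruan: On $p$-approximation properties for $p$-operator spaces. \emph{J. Funct. Anal.} 259 (2010).

\bibitem[AIM]{AIM} Y. Arano, Y. Isono, A. Marrakchi: Ergodic theory of affine isometric actions on Hilbert spaces. \emph{Geom. Funct. Anal.} 31 (2021).

\bibitem[BFGM]{BFGM} U. Bader, A. Furman, T. Gelander, N. Monod: Property (T) and rigidity for actions on Banach spaces. \emph{Acta Math.} 198 (2007).

\bibitem[BC]{BC} E. B\'edos, R. Conti: On discrete twisted $C^*$-dynamical systems, Hilbert $C^*$-modules and regularity. \emph{M\"unster J. Math.} 5 (2012).

\bibitem[Ch]{Ch} Y. C. Chung: On some $p$-approximation properties of discrete groups and $\ell^p$ uniform Roe algebras. arXiv:2606.27230.

\bibitem[CSV]{CSV} Y. Cornulier, Y. Stalder, A. Valette: Proper actions of lamplighter groups associated with free groups. \emph{C. R. Math. Acad. Sci. Paris} 346 (2008).

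\bibitem[Co]{Co} M. Cowling: The predual of the space of convolutors on a locally compact group. \emph{Bull. Austral. Math. Soc.} 57 (1998).

\bibitem[CH]{CH} M. Cowling, U. Haagerup: Completely bounded multipliers of the Fourier algebra of a simple Lie group of real rank one. \emph{Invent. Math.} 96 (1989).

\bibitem[Da]{Da} M. Daws: $p$-operator spaces and Fig\`a-Talamanca--Herz algebras. \emph{J. Operator Theory} 63 (2010).

\bibitem[DS]{DS} M. Daws, N. Spronk: On convoluters on $L^p$-spaces. \emph{Studia Math.} 245 (2019).

\bibitem[DN]{DN} C. Dru\c{t}u, P. Nowak: Kazhdan projections, random walks and ergodic theorems. \emph{J. Reine Angew. Math.} 754 (2019).

\bibitem[Ep]{Ep} J. B. Epperson: The hypercontractive approach to exactly bounding an operator with complex Gaussian kernel. \emph{J. Funct. Anal.} 87 (1989).

\bibitem[FH]{FH} J. Faraut, K. Harzallah: Distances hilbertiennes invariantes sur un espace homog\`ene. \emph{Ann. Inst. Fourier} 24 (1974).

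\bibitem[Fa]{Fa} D. Farley: Actions of picture groups on CAT(0) cubical complexes. \emph{Geom. Dedicata} 110 (2005).

\bibitem[FLZ]{FLZ} B. Fu, K. Li, J. Zhang: Quasi-locality and weak containment for Roe algebras. arXiv:2611.21255.

\bibitem[GT]{GT} E. Gardella, H. Thiel: Group algebras acting on $L^p$-spaces. \emph{J. Fourier Anal. Appl.} 21 (2015).

\bibitem[Ha]{Ha} U. Haagerup: An example of a non nuclear $C^*$-algebra, which has the metric approximation property. \emph{Invent. Math.} 50 (1979).

\bibitem[HK]{HK} U. Haagerup, J. Kraus: Approximation properties for group $C^*$-algebras and group von Neumann algebras. \emph{Trans. Amer. Math. Soc.} 344 (1994).

\bibitem[Ja]{Ja} S. Janson: \emph{Gaussian Hilbert spaces}. Cambridge University Press, 1997.

\bibitem[JR]{JR} M. Junge, Z.-J. Ruan: Approximation properties for noncommutative $L_p$-spaces associated with discrete groups. \emph{Duke Math. J.} 117 (2003).

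\bibitem[MS]{MS} A. Marrakchi, M. de la Salle: Isometric actions on $L_p$-spaces: dependence on the value of $p$. \emph{Compos. Math.} 159 (2023).

\bibitem[Os]{Os} D. Osajda: Small cancellation labellings of some infinite graphs and applications. \emph{Acta Math.} 225 (2020); arXiv:1406.5015.

\bibitem[Oz1]{Oz1} N. Ozawa: Amenable actions and exactness for discrete groups. \emph{C. R. Acad. Sci. Paris} 330 (2000).

\bibitem[Oz2]{Oz2} N. Ozawa: Examples of groups which are not weakly amenable. \emph{Kyoto J. Math.} 52 (2012).

\bibitem[Ph]{Ph} N. C. Phillips: Crossed products of $L^p$ operator algebras and the K-theory of Cuntz algebras on $L^p$ spaces. arXiv:1309.6406.

\bibitem[Pi]{Pi} G. Pisier: \emph{Non-commutative vector valued $L_p$-spaces and completely $p$-summing maps}. Ast\'erisque 247 (1998).

\bibitem[PS]{PS} T. Pytlik, R. Szwarc: An analytic family of uniformly bounded representations of free groups. \emph{Acta Math.} 157 (1986).

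\bibitem[RW]{RW} J. Roe, R. Willett: Ghostbusting and property A. \emph{J. Funct. Anal.} 266 (2014).

\bibitem[Ru]{Ru} V. Runde: Representations of locally compact groups on $QSL_p$-spaces and a $p$-analog of the Fourier--Stieltjes algebra. \emph{Pacific J. Math.} 221 (2005).

\bibitem[St]{St} E. M. Stein: \emph{Topics in harmonic analysis related to the Littlewood--Paley theory}. Princeton University Press, 1970.

\bibitem[Ve]{Ve} I. Vergara: The $p$-approximation property for simple Lie groups with finite center. \emph{J. Funct. Anal.} 273 (2017).

\end{thebibliography}

\end{document}
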